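\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Delta invariants of seven del Pezzo surfaces via monomial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Park and Shramov showed that seven types of singular del Pezzo hypersurfaces are K\"ahler--Einstein by bounding their $\delta$-invariants from below.
We obtain better bounds by one short argument, which needs neither volumes nor Zariski decompositions.
For three of the seven types it gives the exact value of the $\delta$-invariant.
\end{abstract}

\maketitle

We work over the field of complex numbers.

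\section{Introduction}
\label{section:intro}

Consider a well-formed quasismooth surface
$$
S=\big\{f(x,y,z,t)=0\big\}\subset\mathbb{P}(a_0,a_1,a_2,a_3)
$$
of degree $d$, where $x,y,z,t$ have weights $a_0\leqslant a_1\leqslant a_2\leqslant a_3$.
Write $H$ for the class of $\mathcal{O}_S(1)$ and $I$ for the number $a_0+a_1+a_2+a_3-d$. Then
$$
-K_S\sim IH,\qquad H^2=\frac{d}{a_0a_1a_2a_3},\qquad
\bigoplus_{n\geqslant 0}H^0(S,nH)=\mathbb{C}[x,y,z,t]/(f),
$$
see \cite{Do,IF}. For $I>0$ we get a del Pezzo orbifold, and one asks whether it carries a K\"ahler--Einstein metric.

Johnson and Koll\'ar \cite{JK} approached this question for $I=1$ through the sufficient condition $\alpha(S)>\frac{2}{3}$.
Their work was continued in \cite{Ar,BGN,CPS10}, also for larger $I$.
A weaker sufficient condition involves the $\delta$-invariant of Fujita and Odaka, whose definition is recalled in Section~\ref{section:tools}.

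\begin{theorem}[{\cite{FO,BJ,LTW1,LTW2}}]
\label{theorem:KE}
A del Pezzo surface with quotient singularities whose $\delta$-invariant exceeds $1$ has an orbifold K\"ahler--Einstein metric.
\end{theorem}

Building on \cite{CRZ}, Cheltsov, Park and Shramov \cite{CPS21} applied this to seven types of surfaces with $\alpha(S)<\frac{2}{3}$.
They proved that $\delta(S)\geqslant\frac{6}{5}$ in the first row of the table below, which was the last open case with $I=1$,
and that $\delta(S)\geqslant\frac{65}{64}$ in the other six rows.
We give a simpler proof of their result, in the following stronger form.

\begin{theorem}
\label{theorem:main}
Let $(a_0,a_1,a_2,a_3,d)$ be one of the quintuples below. In the first two rows, assume that the monomial $yzt$ does not occur in $f$.
Then the assertion in the last column holds.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
(a_0,a_1,a_2,a_3,d)& I &\\ \hline
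(1,3,5,7,15)&1&\delta(S)=\frac{3}{2}\\
(2,3,4,5,12)&2&\frac{9}{8}\leqslant\delta(S)\leqslant\frac{3}{2}\\
(7,15,19,32,64)&9&\frac{5}{4}\leqslant\delta(S)\leqslant\frac{175}{104}\\
(7,19,25,41,82)&10&\frac{57}{40}\leqslant\delta(S)\leqslant\frac{399}{256}\\
(7,10,15,19,45)&6&\frac{5}{4}\leqslant\delta(S)\leqslant\frac{175}{104}\\
(7,18,27,37,81)&8&\delta(S)=\frac{945}{704}\\
(7,26,39,55,117)&10&\delta(S)=\frac{273}{248}
\end{array}
$$
Hence $\delta(S)>\frac{11}{10}$ in every row, and $S$ has an orbifold K\"ahler--Einstein metric.
\end{theorem}

The proof in \cite{CPS21} sorts the surfaces into three cases.
In each case, the coefficients of the components of the curve $C=\{x=0\}$ in a basis type divisor are bounded from \emph{above} by integrals of volumes.
For the last three surfaces this takes six families of Zariski decompositions.
Later work on weighted hypersurfaces uses the flag method of Abban and Zhuang \cite{AZ};
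see \cite{ST,CFST}, and \cite{JKW} for the K-stability of del Pezzo hypersurfaces of arbitrary index.
The general bound $\delta(S)\geqslant\frac{3a_r}{Id}$ of Sano and Tasin \cite[Theorem~1.1]{ST}, valid when $a_r>1$ divides~$d$,
gives $1$ in the first row and at most $\frac{1}{2}$ in the others.

We bound the coefficient of $C$ from \emph{below} instead.
By Gaussian elimination, only those bases matter that are triangular with respect to a basis of monomials.
The divisor of such a basis spends about a third of its degree on $C$,
and its weighted multiplicity at one distinguished point $O$ is at most that of the monomial basis.
Both facts come from the centroid of a triangle, and they settle the point $O$.
All other points are handled by the pencil generated by $x^{a_1}$ and $y^{a_0}$.
It makes no difference whether $C$ is irreducible, and we never list the singular points of $S$.

Several ingredients have earlier sources.
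The curve $C$, the weighted blow up of $O$, and the use of inversion of adjunction on both are taken from \cite{CPS21}.
Bounding multiplicities by auxiliary curves of small degree is the method of \cite{JK,CPS10}.
Lemma~\ref{lemma:triangular} is a form of the observation of Abban and Zhuang that bases compatible with a fixed filtration suffice \cite[\S1.1]{AZ}.
Park and Won \cite{PW} compared arbitrary bases with monomial ones on smooth del Pezzo surfaces,
and centroids compute the $\delta$-invariants of toric varieties \cite{BJ}.
Our estimates do not rely on any result of these papers.

Section~\ref{section:tools} contains three general lemmas.
Section~\ref{section:surfaces} describes the surfaces and their monomial bases, and Theorem~\ref{theorem:main} is proved in Section~\ref{section:proof}.

\section{Basic tools}
\label{section:tools}

Log canonicity can be checked on a finite cover that is \'etale in codimension one \cite[Proposition~5.20]{KM}.
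So our local statements concern smooth surfaces only. The first one is standard.

\begin{lemma}
\label{lemma:adjunction}
Let $\Omega$ be an effective $\mathbb{Q}$-divisor on a smooth surface $U$, and let $P\in U$.
\begin{enumerate}
\item If a curve $Z$ is smooth at $P$, has no common component with $\Omega$, and $(Z\cdot\Omega)_P\leqslant 1$, then $(U,Z+\Omega)$ is log canonical at $P$.
\item If $\mathrm{mult}_P(\Omega)\leqslant 1$, then $(U,\Omega)$ is log canonical at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is inversion of adjunction \cite[Theorem~5.50]{KM}. For (2), take $Z$ to be a general smooth curve through $P$.
\end{proof}

Give the coordinates $y,u$ on $\mathbb{C}^2$ coprime positive integer weights $p<q$.
For a non-zero germ $g$ at the origin, let $\mathrm{in}(g)$ be its part of lowest weight, and let $w(g)$ be this weight.
Extend $w$ to $\mathbb{Q}$-divisors by linearity. The next lemma is a variant of \cite[Proposition~8.14]{Ko}.

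\begin{lemma}
\label{lemma:weighted}
Let $C$ be a curve germ whose equation has initial form $h$, where the polynomials $h(1,\sigma)$ and $h(\sigma,1)$ have no multiple roots.
Let $D=aC+\Delta$, where $a\geqslant 0$ is rational and $\Delta$ is an effective $\mathbb{Q}$-divisor, which may share components with $C$. If
$$
w(D)\leqslant p+q\qquad\text{and}\qquad a+\frac{w(\Delta)}{p}\leqslant 1,
$$
then $(\mathbb{C}^2,D)$ is log canonical at the origin.
\end{lemma}

\begin{proof}
Let $Y\to\mathbb{C}^2$ be the blow up with weights $(p,q)$, let $E$ be its exceptional curve, and let $\widetilde{D}$ be the proper transform of $D$.
The pull-back of $K_{\mathbb{C}^2}+D$ is
$$
K_Y+\widetilde{D}+\big(1+w(D)-p-q\big)E,
$$
so it suffices to prove that $(Y,E+\widetilde{D})$ is log canonical along $E$.
The two smooth orbifold charts of $Y$ are $(y,u)=(\tau^p,\tau^q\sigma)$ and $(y,u)=(\tau^p\sigma,\tau^q)$, with $E=\{\tau=0\}$.
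In these charts, the proper transform of $\{g=0\}$ cuts out on $E$ the zeros of $\mathrm{in}(g)(1,\sigma)$ and of $\mathrm{in}(g)(\sigma,1)$, respectively.
Both are non-zero polynomials of degree at most $w(g)/p$.
Hence all local intersection numbers of $E$ and $\widetilde{D}$ in the charts are at most $a+w(\Delta)/p\leqslant 1$, and Lemma~\ref{lemma:adjunction}(1) applies.
\end{proof}

Let $S$ be a del Pezzo surface with quotient singularities, and let $k$ be a large integer such that $kK_S$ is Cartier.
A basis $g_1,\ldots,g_N$ of $H^0(S,-kK_S)$ defines the \emph{basis type divisor}
$$
D=\frac{1}{kN}\sum_{i=1}^N\{g_i=0\}\sim_{\mathbb{Q}}-K_S.
$$
Let $\delta_k(S)$ be the supremum of the numbers $\lambda$ such that $(S,\lambda D)$ is log canonical for all these divisors.
By definition, $\delta(S)=\limsup_k\delta_k(S)$.

Fix an ordered basis $e_1,\ldots,e_N$. Call a basis $g_1,\ldots,g_N$ \emph{triangular} if each $g_i-e_i$ is a linear combination of $e_{i+1},\ldots,e_N$.

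\begin{lemma}[{cf. \cite[\S1.1]{AZ}}]
\label{lemma:triangular}
Let $\lambda>0$. If $(S,\lambda D)$ is log canonical for the divisor $D$ of every triangular basis, then $\delta_k(S)\geqslant\lambda$.
\end{lemma}

\begin{proof}
Let $D'$ be the divisor of an arbitrary basis $g'_1,\ldots,g'_N$, and let $v$ be the order of vanishing along a prime divisor over $S$, with log discrepancy $A$.
Number the basis so that $v(g'_1)\geqslant\ldots\geqslant v(g'_N)$.
Gaussian elimination produces sections
$$
g_i\in g'_i+\langle g'_1,\ldots,g'_{i-1}\rangle
$$
whose expansions in $e_1,\ldots,e_N$ begin with pairwise different vectors. Our numbering gives $v(g_i)\geqslant v(g'_i)$.
Up to order and scaling, the $g_i$ form a triangular basis. If $D$ is its divisor, then $\lambda v(D')\leqslant\lambda v(D)\leqslant A$.
Thus $(S,\lambda D')$ is log canonical.
\end{proof}

\section{The seven surfaces}
\label{section:surfaces}

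From now on $S$ is as in Theorem~\ref{theorem:main}. In all seven rows one has
\begin{equation}
\label{equation:numerics}
\gcd(a_0,a_1)=1,\qquad I\leqslant\tfrac{3}{2}a_0,\qquad a_1d\leqslant 2a_2a_3,\qquad d<2a_2+a_3<4a_2.
\end{equation}

By quasismoothness, for each $\xi\in\{y,z,t\}$ the polynomial $f$ contains a monomial $\xi^j$ or $\xi^j\xi'$, where $\xi'$ is another coordinate.
For each $\xi$ there is just one such monomial of degree $d$.
We scale the coordinates so that these three monomials have coefficient~$1$, and call their sum $f_0$.
We also rename $z$ and $t$ as $u$ and $s$, in the order shown here:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
d&f_0&(u,s)&h(y,u)&(p,q)&m\\ \hline
15&z^3+y^5+xt^2&(z,t)&u^3+y^5&(3,5)&15\\
12&z^3+y^4+xt^2&(z,t)&u^3+y^4&(3,4)&12\\
64,\ 82&t^2+y^3z+xz^3&(t,z)&u^2+y^3&(2,3)&6\\
45,\ 81,\ 117&z^3+y^3z+xt^2&(z,t)&u^3+y^3u&(2,3)&9
\end{array}
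$$
The polynomial $h$ is defined by $f_0|_{s=1}=h+x$. It is homogeneous of weight $m$ when $y,u$ have weights $p,q$,
and neither $h(1,\sigma)$ nor $h(\sigma,1)$ has a multiple root.
Apart from the terms of $f_0$ and the excluded monomial $yzt$, all monomials of degree $d$ are divisible by~$x$.
So $x$ divides $f-f_0$.

Setting a coordinate $\xi$ equal to $1$ in $f$, we get a smooth surface in $\mathbb{C}^3$, which we call the \emph{chart} $\xi=1$.
Its quotient by the cyclic group of order $\mathrm{wt}(\xi)$ is $S\setminus\{\xi=0\}$, and the quotient map is \'etale in codimension one.
Multiplicities and local intersection numbers will always be computed in a chart.

Let $C$ be the divisor $\{x=0\}$ on $S$, and let $O$ be the point $x=y=u=0$. We need three observations, one for each of three charts.

\begin{enumerate}
\item[(a)] The only point of $S$ with $x=y=0$ is $O$. As $\{y=0\}$ is ample, every component of $C$ contains $O$.
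In the chart $s=1$ we have $f=h+x\varepsilon$ for a polynomial $\varepsilon$ with $\varepsilon(O)=1$.
Thus $y,u$ are local coordinates at $O$, and we use them to define $w$ and $\mathrm{in}$ as in Section~\ref{section:tools}.
Then $\mathrm{in}(x)=-h$ and $w(C)=m$.

\item[(b)] In the chart $y=1$, the divisor $C$ is the curve $z^3+1=0$, $t^2+z=0$ or $z^3+z=0$ in the $(z,t)$-plane. So it is reduced and smooth there.

\item[(c)] In the chart $x=1$, the divisor $y=y_0$ is given in the $(z,t)$-plane by
$$
t^2+z^3+c_1zt+c_2z^2+c_3t+c_4z+c_5=0
$$
for some constants $c_i$, by the last condition in \eqref{equation:numerics}.
This is a Weierstrass cubic, so it is reduced and irreducible, and its points have multiplicity at most~$2$.
\end{enumerate}

As polynomials in $u$, both $f$ and $h$ are monic of the same degree $\nu\in\{2,3\}$.
Therefore the monomials
$$
e_i=x^{\alpha_i}y^{\beta_i}u^{\gamma_i}s^{\kappa_i}\quad\text{of degree $kI$ with $\gamma_i<\nu$}
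$$
form a basis $e_1,\ldots,e_N$ of $H^0(S,-kK_S)$. Order it so that $\alpha_1\leqslant\ldots\leqslant\alpha_N$, and put
$$
\mu_k=\frac{1}{kN}\sum_{i=1}^N\alpha_i,\qquad \rho_k=\frac{1}{kN}\sum_{i=1}^N\big(p\beta_i+q\gamma_i\big).
$$
For each of the $\nu$ values of $\gamma_i$, the points $\frac{1}{kI}(a_0\alpha_i,a_1\beta_i,\mathrm{wt}(s)\kappa_i)$
are all the points in a triangle of a translate of a fixed plane lattice scaled by $\frac{1}{k}$.
As $k\to\infty$, this triangle tends to the one with vertices $(1,0,0)$, $(0,1,0)$, $(0,0,1)$.
So the mean of these points tends to the centroid $(\frac13,\frac13,\frac13)$, and
\begin{equation}
\label{equation:centroid}
\mu_k\longrightarrow\frac{I}{3a_0},\qquad \rho_k\longrightarrow\frac{pI}{3a_1}.
\end{equation}

\begin{lemma}
\label{lemma:monomials}
The divisor of a triangular basis has the form $\mu_kC+\Delta$, where $\Delta$ is effective and $w(\Delta)\leqslant\rho_k$.
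For the basis $e_1,\ldots,e_N$ itself, $w(\Delta)=\rho_k$.
\end{lemma}

\begin{proof}
By (a), we have $\mathrm{in}(e_i)=(-h)^{\alpha_i}y^{\beta_i}u^{\gamma_i}$.
Its term of highest degree in $u$ is $\pm y^{\beta_i}u^{\nu\alpha_i+\gamma_i}$, and this term determines $e_i$.
Hence the forms $\mathrm{in}(e_i)$ are linearly independent, so they cannot cancel in a linear combination of the $e_i$.
For a triangular basis $g_1,\ldots,g_N$ this gives
$$
w(g_i)\leqslant w(e_i)=m\alpha_i+p\beta_i+q\gamma_i.
$$
By the choice of the order, $g_i$ is divisible by $x^{\alpha_i}$, and then $w(g_i/x^{\alpha_i})\leqslant p\beta_i+q\gamma_i$, with equality if $g_i=e_i$.
It remains to sum over $i$.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

\begin{proposition}
\label{proposition:lc}
Let $D=aC+\Delta$, where $a\geqslant 0$ is rational and $\Delta\sim_{\mathbb{Q}}bH$ is an effective $\mathbb{Q}$-divisor, which may share components with $C$. If
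$$
w(D)\leqslant p+q,\qquad a+\frac{w(\Delta)}{p}\leqslant 1,\qquad b\leqslant\frac{a_1}{2},
$$
then $(S,D)$ is log canonical.
\end{proposition}

\begin{proof}
At $O$ the assertion is Lemma~\ref{lemma:weighted}. Fix a point $P\ne O$.
Let $F$ be the one of the divisors
$$
C=\{x=0\},\qquad \{y=0\},\qquad \{y^{a_0}=cx^{a_1}\}\ \text{ with } c\ne 0
$$
that contains $P$. Then $F\sim\ell H$, where $\ell=a_0$, $a_1$ or $a_0a_1$, respectively.
The order $r$ of the orbifold group at $P$ divides the weight of every coordinate that is non-zero at $P$.
So it divides $a_1$, $a_0$ or $\gcd(a_0,a_1)=1$, respectively, and $r\ell\leqslant a_0a_1$.
If $\Omega$ is an effective $\mathbb{Q}$-divisor that has no common component with $F$, then
\begin{equation}
\label{equation:Bezout}
(F\cdot\Omega)_P\leqslant r\,F\cdot\Omega\leqslant a_0a_1\,H\cdot\Omega\leqslant\frac{2}{a_1}\cdot\frac{H\cdot\Omega}{H^2},
\end{equation}
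because $a_0a_1H^2=\frac{d}{a_2a_3}\leqslant\frac{2}{a_1}$ by \eqref{equation:numerics}.

Suppose that $P\in C$, and let $\Omega$ be obtained from $\Delta$ by deleting the components of $C$.
These components all pass through $O$, where $(S,D)$ is log canonical, so their coefficients in $D$ are at most $1$.
Thus $D\leqslant C+\Omega$.
Since $H\cdot\Omega\leqslant bH^2$, inequality \eqref{equation:Bezout} gives $(C\cdot\Omega)_P\leqslant 2b/a_1\leqslant 1$.
By (b) and Lemma~\ref{lemma:adjunction}(1), the pair $(S,D)$ is log canonical at $P$.

Suppose that $P\notin C$. Then $F\cap C=\{O\}$.
In the chart $x=1$, the divisor $F$ is a disjoint union of cubics as in (c).
The covering group permutes them transitively, since $\gcd(a_0,a_1)=1$.
So $F$ is reduced and irreducible, and $\mathrm{mult}_P(F)\leqslant 2$.
Write $\Delta=nF+\Omega$ with $F\not\subset\mathrm{Supp}(\Omega)$. As $\ell\geqslant a_1$, inequality \eqref{equation:Bezout} gives
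$$
\mathrm{mult}_P(D)\leqslant 2n+(F\cdot\Omega)_P\leqslant 2n+\frac{2(b-n\ell)}{a_1}\leqslant\frac{2b}{a_1}\leqslant 1,
$$
and Lemma~\ref{lemma:adjunction}(2) finishes the proof.
\end{proof}

Put
$$
\theta=\frac{3(p+q)}{I\big(\frac{m}{a_0}+\frac{p}{a_1}\big)},\qquad \eta=\frac{3a_1}{4I}.
$$
These numbers take the following values:
\begin{equation}
\label{equation:values}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
d&15&12&64&82&45&81&117\\ \hline
\theta&\frac{3}{2}&\frac{3}{2}&\frac{175}{104}&\frac{399}{256}&\frac{175}{104}&\frac{945}{704}&\frac{273}{248}\\
\eta&\frac{9}{4}&\frac{9}{8}&\frac{5}{4}&\frac{57}{40}&\frac{5}{4}&\frac{27}{16}&\frac{39}{20}
\end{array}
\end{equation}

\begin{corollary}
\label{corollary:delta}
One has $\min\{\theta,\eta\}\leqslant\delta(S)\leqslant\theta$.
\end{corollary}

\begin{proof}
Take a positive rational number $\lambda<\min\{\theta,\eta\}$. Then $\lambda<\frac{3}{2}$ by \eqref{equation:values}.
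Let $D$ be the divisor of a triangular basis. By Lemma~\ref{lemma:monomials}, we have $\lambda D=aC+\Delta$,
where $a=\lambda\mu_k$, the divisor $\Delta\sim_{\mathbb{Q}}bH$ is effective, and $w(\Delta)\leqslant\lambda\rho_k$.
Using \eqref{equation:centroid} and $I\leqslant\frac{3}{2}a_0$, we get
\begin{align*}
w(\lambda D)&\leqslant\lambda(m\mu_k+\rho_k)\longrightarrow\frac{\lambda}{\theta}(p+q)<p+q,\\
a+\frac{w(\Delta)}{p}&\leqslant\lambda\Big(\mu_k+\frac{\rho_k}{p}\Big)\longrightarrow\frac{\lambda I}{3a_0}+\frac{\lambda I}{3a_1}<\frac{3}{4}+\frac{1}{4}=1,\\
b&=\lambda(I-a_0\mu_k)\longrightarrow\frac{2\lambda I}{3}<\frac{a_1}{2}.
\end{align*}
The numbers $\mu_k$ and $\rho_k$ do not depend on the triangular basis.
So for all large $k$, Proposition~\ref{proposition:lc} applies to every such $\lambda D$,
and $\delta_k(S)\geqslant\lambda$ by Lemma~\ref{lemma:triangular}. This proves the lower bound.

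Now let $D$ be the divisor of the monomial basis, so that $w(D)=m\mu_k+\rho_k$.
If $(S,\lambda D)$ is log canonical, then $\lambda w(D)\leqslant p+q$ by the pull-back formula in the proof of Lemma~\ref{lemma:weighted}.
Hence $\delta_k(S)\leqslant(p+q)/(m\mu_k+\rho_k)$, which tends to $\theta$.
\end{proof}

Theorem~\ref{theorem:main} follows from Corollary~\ref{corollary:delta}, the values \eqref{equation:values}, and Theorem~\ref{theorem:KE}.

\begin{remark}
For $d=81$, Section~5 of the arXiv version of \cite{CPS21} uses the upper bound $\frac{1}{5}$ for the coefficient of one component of $C$ in a basis type divisor with $k\gg 0$.
That constant is too small: by Lemma~\ref{lemma:monomials}, the divisor of the monomial basis contains $\mu_kC$, and $\mu_k\to\frac{8}{21}$.
Theorem~\ref{theorem:main} shows that the conclusion of \cite{CPS21} is nevertheless correct.
\end{remark}

\end{document}
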